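\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3cm, a4paper]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cir}{{\mathbb S}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle#1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[An explicit counterexample to a Strichartz estimate]{An explicit counterexample to the boundary Strichartz estimate for wave and Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Li, Nakanishi and Yan used stable L\'evy processes to prove that $e^{itD^a}$, $0<a\leq 2$, does not map $H^{(d-a)/2}(\R^d)$ into $L_t^2L_x^\infty$ in high dimensions. We give a short deterministic proof with explicit data. The solution is integrated along a path made from the binary digits of the time, and the computation reduces to Parseval's identity for a trigonometric polynomial. One construction serves for all $a>0$ and $d\geq 2$. In the range of the original theorem it also attains the exact logarithmic loss.
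\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $a>0$ and $D=\sqrt{-\Delta}$. This note concerns the solution $u=e^{itD^a}f$ of
\begin{align}\label{eq:main}
i\partial_tu+D^au=0,\quad u(0,x)=f(x),\qquad (t,x)\in\R\times\R^d.
\end{align}
The orders $a=1$ and $a=2$ correspond to the wave and Schr\"odinger equations. Put $d_a=3$ if $a=1$, and $d_a=2$ otherwise. For $0<a\leq2$ and $d>d_a$, the Strichartz estimates (see \cite{Str,KT}, and \cite[(1.2)--(1.3)]{GLNY} for general $a$) include the bound
\begin{align}\label{eq:loc}
\norm{e^{itD^a}f}_{L_t^2L_x^\infty}\lesssim\norm{f}_{L^2}\qquad\text{if }\operatorname{supp}\hat f\subset\{1/2\leq|\xi|\leq2\}.
\end{align}
After rescaling and summing, one can drop the support condition at the price of the $H^s$ norm, for any $s>s_c:=\frac{d-a}{2}$. At the critical regularity the corresponding estimate reads
\begin{align}\label{eq:crit}
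\norm{e^{itD^a}f}_{L_t^2L_x^\infty}\lesssim\norm{f}_{H^{s_c}}.
\end{align}

In the borderline dimension $d=d_a$, counterexamples are due to Klainerman and Machedon \cite{KM} for the wave equation and to Montgomery-Smith \cite{MS} for the Schr\"odinger equation. The former follow the solution along a light ray, and the latter follows it along a Brownian path. Guo, Li, Nakanishi and Yan \cite[Theorem 1.1]{GLNY} then showed that \eqref{eq:crit} is false for all $0<a\leq 2$ and $d>d_a$. They test the $TT^*$ form of the estimate on an $a$-stable L\'evy process, take expectations, and compute the multiplier of the resulting convolution operator.

There are two later treatments. For $a=1$, Gavrus \cite{Gav} gave a short deterministic proof using a straight line of speed greater than one; as he notes, it is specific to the wave equation. Chen, Gong and Zhang \cite{CGZ} extended the failure to all $a>0$. For $a>1$ and $d\geq3$ they develop an argument of Carbery and Hofmann recorded in \cite{MS}, and derive from the estimate a false embedding of a H\"older space into a Triebel--Lizorkin space. For $a\leq 2$ they also give a proof by random walks with $a$-stable steps.

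Our aim is to prove the theorem of \cite{GLNY} in its whole range by a direct computation. We obtain it in the following form.

\begin{thm}\label{thm1}
Let $a>0$ and $d\geq2$. The functions $f_N$, $N\geq1$, defined in \eqref{eq:data} below satisfy
\begin{align}\label{eq:thm1}
\norm{f_N}_{H^{s_c}}\sim N^{1/2},\qquad \int_0^2\norm{e^{itD^a}f_N}_{L_x^\infty}\,dt\gtrsim N.
\end{align}
In particular \eqref{eq:crit} fails, even with $L_t^2(\R)$ replaced by $L_t^1(0,2)$.
\end{thm}

The proof is self-contained and uses no probability, no $TT^*$ argument and no information on the kernel of $e^{itD^a}$. As in the works above, we follow the solution along a path. What is new is the choice of the path: if $t=\sum\e_j2^{-j}$ in binary, its position is a constant vector times $\sum\e_j2^{-j/a}$. Such a path consists of $2^k$ translated copies of itself, each rescaled by the scaling of \eqref{eq:main}. At frequencies $|\xi|^a\sim2^k$ these copies are orthogonal, simply because they start at equally spaced times. As a result every frequency scale contributes the same amount.

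The ingredients are classical in other contexts. The path is a limit Rademacher function, see \cite{PU}. The identity \eqref{eq:ref} below is of the kind satisfied by Fourier transforms of Bernoulli convolutions. Combining it with non-vanishing over a full period is the idea behind Cohen's criterion in wavelet theory \cite{Coh}. For $a=1$ the path is a line of speed $3$, and the example is essentially that of \cite{Gav}. To our knowledge no explicit example was available in high dimensions for $a\neq1$.

The same data show how badly the estimate fails.

\begin{thm}\label{thm2}
(1) If $a>0$ and $d\geq2$, there is $f\in H^{s_c}$ with $\int_0^2\norm{e^{itD^a}f}_{L_x^\infty}dt=\infty$.

(2) Let $0<a\leq2$ and $d>d_a$. For $R\geq2$, the best constant $C(R)$ in \eqref{eq:crit} among data with $\operatorname{supp}\hat f\subset\{|\xi|\leq R\}$ satisfies $C(R)\sim(\log R)^{1/2}$.
\end{thm}

\medskip

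\noindent{\bf Notations.}
Our conventions are $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)dx$ and
\[
e^{itD^a}f(x)=(2\pi)^{-d}\int_{\R^d}e^{i(x\cdot\xi+t|\xi|^a)}\hat f(\xi)\,d\xi,\qquad \norm{f}_{H^s}=\norm{\jb{\xi}^s\hat f}_{L^2},
\]
with $\jb{\xi}=(1+|\xi|^2)^{1/2}$. We write $e_1=(1,0,\dots,0)$, $\xi_1=\xi\cdot e_1$ and $\la=2^{1/a}>1$. The constants in $\lesssim$, $\gtrsim$ and $\sim$ depend only on $a$ and $d$.

\section{$L_t^2L_x^\infty$ estimates fail along a self-similar path}

This section contains the proof of Theorem \ref{thm1}. Write $t\in[0,2)$ in binary as $t=\sum_{j\geq0}\e_j2^{-j}$ with $\e_j\in\{0,1\}$, taking the terminating expansion when there are two. Define
\[
\ga(t)=3\sum_{j\geq0}\e_j\la^{-j},\qquad m(\xi)=\int_0^2e^{i(t|\xi|^a-\ga(t)\xi_1)}\,dt.
\]
Then $\ga$ is a bounded Borel function, $m$ is continuous, and $m(0)=2$. Shifting the digits gives $\ga(t/2)=\ga(t)/\la$ and $\ga(1+t/2)=3+\ga(t)/\la$. Splitting the integral at $t=1$ and using $|\xi/\la|^a=|\xi|^a/2$, we obtain
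\begin{align}\label{eq:ref}
m(\xi)=\frac{1+e^{i\theta(\xi)}}{2}\,m(\xi/\la),\qquad \theta(\xi):=|\xi|^a-3\xi_1.
\end{align}

\begin{lem}\label{lem}
Let $\Om=\{\xi\in\R^d:\frac{\pi}{2}\leq|\xi|^a\leq\frac{3\pi}{2},\ \frac23\leq\xi_1\leq1\}$. Uniformly in the integer $k\geq1$,
\[
\int_{\la^k\Om}|m(\xi)|^2\jb{\xi}^{a-d}\,d\xi\sim1.
\]
\end{lem}

\begin{proof}
{\bf Step 1:} $|m|\sim1$ on $\Om$.

For $\xi\in\Om$ and $j\geq0$, the number $\theta(\xi/\la^j)=2^{-j}|\xi|^a-3\la^{-j}\xi_1$ lies in $[-3,3]$. Indeed, for $j=0$ it is between $\frac\pi2-3$ and $\frac{3\pi}{2}-2$, and for $j\geq1$ it is a difference of two numbers in $[0,3]$. Since $3<\pi$, \eqref{eq:ref} shows that $m(\xi)$ is a nonzero multiple of $m(\xi/\la^j)$ for every $j$. The latter tends to $2$, so $m(\xi)\neq0$. The claim follows because $\Om$ is compact.

{\bf Step 2:} Orthogonality.

Put $\tau=|\xi|^a$. Apply \eqref{eq:ref} $k$ times and expand the product:
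\[
m(\la^k\xi)=2^{-k}m(\xi)\prod_{j=1}^k\big(1+e^{i(2^j\tau-3\la^j\xi_1)}\big)=2^{-k}m(\xi)\sum_{n=0}^{2^k-1}c_n(\xi_1)e^{2in\tau}.
\]
Here $|c_n(\xi_1)|=1$, since each $n$ has exactly one finite binary expansion. Write $\xi=(\xi_1,\rho\omega)$ with $\omega\in\cir^{d-2}$ and $\rho=(\tau^{2/a}-\xi_1^2)^{1/2}$. As $\tau\geq\frac\pi2>1\geq\xi_1$, the set $\Om$ becomes the full product $[\frac\pi2,\frac{3\pi}2]\times[\frac23,1]\times\cir^{d-2}$, on which $\rho\sim1$ and
\[
d\xi=a^{-1}\tau^{\frac2a-1}\rho^{d-3}\,d\tau\,d\xi_1\,d\omega\sim d\tau\,d\xi_1\,d\omega.
\]
By Step 1 and Parseval's identity in $\tau$,
\[
\int_\Om|m(\la^k\xi)|^2d\xi\sim4^{-k}\int_{2/3}^1\int_{\pi/2}^{3\pi/2}\Big|\sum_{n=0}^{2^k-1}c_n(\xi_1)e^{2in\tau}\Big|^2d\tau\,d\xi_1=\frac\pi3\,2^{-k}.
\]
Since $\jb{\xi}\sim\la^k$ on $\la^k\Om$, the integral in the lemma is comparable to $\la^{k(a-d)}\la^{kd}2^{-k}=1$.
\end{proof}

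\begin{proof}[Proof of Theorem \ref{thm1}]
If $\hat f\in L^1$, then $e^{itD^a}f$ is continuous, and Fubini's theorem gives
\begin{align}\label{eq:test}
\int_0^2\norm{e^{itD^a}f}_{L_x^\infty}dt\geq\Big|\int_0^2(e^{itD^a}f)(-\ga(t)e_1)\,dt\Big|=(2\pi)^{-d}\Big|\int_{\R^d}m\hat f\,d\xi\Big|.
\end{align}
The sets $\la^{2k}\Om$ are disjoint, because $4^{-k}|\xi|^a\in[\frac\pi2,\frac{3\pi}2]$ on the $k$-th one. Define $f_N$ by
\begin{align}\label{eq:data}
\hat f_N(\xi)=\overline{m(\xi)}\,\jb{\xi}^{a-d}\sum_{k=1}^N1_{\la^{2k}\Om}(\xi).
\end{align}
By Lemma \ref{lem},
\[
\norm{f_N}_{H^{s_c}}^2=\int_{\R^d}m\hat f_N\,d\xi=\sum_{k=1}^N\int_{\la^{2k}\Om}|m(\xi)|^2\jb{\xi}^{a-d}d\xi\sim N.
\]
Together with \eqref{eq:test} this is \eqref{eq:thm1}. By the Cauchy--Schwarz inequality in $t$, \eqref{eq:crit} would now give $N\lesssim N^{1/2}$ for all $N$, which is false.
\end{proof}

\begin{rem}
For data with Fourier support in a fixed ball, both quantities in \eqref{eq:thm1} depend continuously on $\hat f\in L^2$. We may therefore replace $\hat f_N$ by a function in $C_c^\infty(\{|\xi|>1\})$. Thus the estimate also fails for Schwartz data, and with $\dot H^{s_c}$ in place of $H^{s_c}$.
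\end{rem}

\begin{rem}
The motion of the path matters only in Step 1. For the constant path $\ga=0$, the polynomial in Step 2 is a Dirichlet kernel, which concentrates at $\tau=\pi$, and $m$ vanishes exactly there. The term $3\xi_1$ moves this zero out of the period $[\frac\pi2,\frac{3\pi}2]$.
\end{rem}

\section{The size of the loss}

We turn to Theorem \ref{thm2}. The upper bound in its second part is the only place where we use \eqref{eq:loc}.

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) Let $\hat f=\overline m\,\jb{\xi}^{a-d}\sum_{k\geq1}k^{-1}1_{\la^{2k}\Om}$. Lemma \ref{lem} gives $\norm{f}_{H^{s_c}}^2\sim\sum k^{-2}<\infty$. For $\delta>0$, the operator $e^{\delta\Delta}$ is a contraction on $L^\infty$ and commutes with $e^{itD^a}$. Applying \eqref{eq:test} to $e^{\delta\Delta}f$, we get
\[
\int_0^2\norm{e^{itD^a}f}_{L_x^\infty}dt\gtrsim\sum_{k\geq1}\frac1k\int_{\la^{2k}\Om}e^{-\delta|\xi|^2}|m(\xi)|^2\jb{\xi}^{a-d}d\xi.
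\]
As $\delta\downarrow0$ the right side tends to infinity, by monotone convergence and Lemma \ref{lem}.

(2) The function $\hat f_N$ is supported in $\{|\xi|^a\leq\frac{3\pi}{2}4^N\}$. For large $R$ we may thus take $N\sim\log R$ in \eqref{eq:thm1}, and so $C(R)\gtrsim(\log R)^{1/2}$. For the remaining $R$ it is enough that $C(R)\geq C(2)>0$.

Conversely, suppose $\hat f$ is supported in $\{|\xi|\leq R\}$, and let $\hat h_j=\hat f\,1_{\{2^{j-1}<|\xi|\leq2^j\}}$ for $j\in\Z$. Rescaling \eqref{eq:loc} gives
\[
\norm{e^{itD^a}f}_{L_t^2L_x^\infty}\lesssim\sum_{2^j\leq2R}2^{js_c}\norm{h_j}_{L^2}\lesssim(\log R)^{1/2}\norm{f}_{H^{s_c}}.
\]
In the last step, the terms with $j\leq0$ are summed using $s_c>0$, and the other $O(\log R)$ terms by the Cauchy--Schwarz inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGZ} J. Chen, Y. Gong and Y. Zhang, \emph{Strichartz estimates to fractional Schr\"odinger equations}, arXiv:2608.27846 (2026).

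\bibitem{Coh} A. Cohen, \emph{Ondelettes, analyses multir\'esolutions et filtres miroirs en quadrature}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990), 439--459.

\bibitem{Gav} C. Gavrus, \emph{A deterministic counterexample for high dimensional $L^2L^\infty$ Strichartz estimates for the wave equation}, arXiv:2208.08822 (2022).

\bibitem{GLNY} Z. Guo, J. Li, K. Nakanishi and L. Yan, \emph{On the boundary Strichartz estimates for wave and Schr\"odinger equations}, J. Differential Equations \textbf{265} (2018), 5656--5675; arXiv:1805.01180.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KM} S. Klainerman and M. Machedon, \emph{Space-time estimates for null forms and the local existence theorem}, Comm. Pure Appl. Math. \textbf{46} (1993), 1221--1268.

\bibitem{MS} S. J. Montgomery-Smith, \emph{Time decay for the bounded mean oscillation of solutions of the Schr\"odinger and wave equations}, Duke Math. J. \textbf{91} (1998), 393--408.

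\bibitem{PU} F. Przytycki and M. Urba\'nski, \emph{On the Hausdorff dimension of some fractal sets}, Studia Math. \textbf{93} (1989), 155--186.

\bibitem{Str} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

\end{thebibliography}

\end{document}
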